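\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrm1}{Theorem 1}
\newtheorem*{thrm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\inv}{^{-1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\s}{\sigma}

\begin{document}

\title{Least positive conjugates of braids stabilize under full twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laver proved that the Dehornoy ordering well-orders positive braids. So every positive braid~$\beta$ has a least positive conjugate~$\mu(\beta)$. Dehornoy, Fromentin and Gebhardt conjectured the relation $\mu(\beta\Delta^2)=\s_2\s_1^2\s_2\,\mu(\beta)\,\s_1^2$ on three strands. We prove this conjecture by giving a closed formula for~$\mu$, which can be evaluated in linear time. We then consider $n$~strands. The natural analogue of the relation fails for every $n\ge4$. However, once enough full twists have been added, it always holds up to a factor in~$B_{n-1}$, and it holds exactly for the braids that move every curve by at least three in the curve graph.
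\end{abstract}

Artin's braid group~$B_n$ carries a left-invariant linear ordering~\cite{Dehornoy:LD}, whose restriction to the monoid~$B_n^+$ of positive braids is a well-ordering~\cite{Laver}. Throughout, we use the version in which $\beta<\beta'$ means that $\beta\inv\beta'$ has an expression where the generator~$\s_i$ of highest index occurs with positive exponents only. For $\beta$ in~$B_n^+$, put
\[
\mu(\beta)=\min\{\beta'\in B_n^+\mid\beta'\text{ is conjugate to }\beta\text{ in }B_n\}.
\]
We write $\Delta_n$ for Garside's half twist, so that the full twist~$\Delta_n^2$ is central. Our first result is the following.

\begin{thrm1}
Every positive $3$-strand braid~$\beta$ satisfies
\[
\mu(\beta\Delta_3^2)=\s_2\s_1^2\s_2\cdot\mu(\beta)\cdot\s_1^2.
\]
Moreover, $\mu(\beta)$ can be computed in $O(\ell)$ steps from a positive word of length~$\ell$ representing~$\beta$.
\end{thrm1}

The equality in Theorem~1 was conjectured by Dehornoy, Fromentin and Gebhardt; see \cite[Chapter~XVI]{DDRW} and \cite[Section~2]{Dehornoy:Laver} for the function~$\mu$ and the problem of computing it. The interest of~$\mu$ is that it is a complete conjugacy invariant, and that every braid becomes positive after multiplication by a power of~$\Delta_n^2$. The effect of that multiplication is therefore the first thing one needs to know. The two structures involved are well understood separately. The ordering of~$B_n^+$ was described by Burckel~\cite{Burckel}, and then by Dehornoy~\cite{Dehornoy:AF} in terms of the alternating normal form. Conjugacy in~$B_3$ was classified by Murasugi~\cite{Murasugi}, and the positive braids in a $3$-strand conjugacy class have recently been studied by Chen and Suen~\cite{ChenSuen}. For all~$n$, Garside's theory allows one to list the positive conjugates of a braid~\cite{FrancoGM}, hence to find the least one, but the list can be exponentially long. To our knowledge, the conjecture has remained open, and no formula for~$\mu$ was known.

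The relation of Theorem~1 has an obvious candidate extension. Put
\[
\lambda=\s_{n-1}\cdots\s_2\,\s_1^2\,\s_2\cdots\s_{n-1}\qquad\text{and}\qquad\zeta=\Delta_{n-1}^2 .
\]
Then $\Delta_n^2=\lambda\zeta$ holds, and $\lambda\,\mu(\beta)\,\zeta$ is a positive conjugate of~$\beta\Delta_n^2$. Our second result says to what extent it is the least one. Call a braid \emph{filling} if it sends every curve in the $n$-punctured disk to a curve at distance at least~$3$ in the curve graph. All sufficiently large powers of a pseudo-Anosov braid are filling~\cite{MM1}.

\begin{thrm2}
Assume $n\ge4$. For $\beta$ in~$B_n^+$ and $k\ge0$, put $c_k=\mu(\beta\Delta_n^{2k})$.

$(i)$ For all large~$k$, the braid $c_{k+1}$ belongs to $\lambda\,c_k\,B_{n-1}$.

$(ii)$ If $\beta$ is filling, then $c_{k+1}=\lambda\,c_k\,\zeta$ holds for all large~$k$.

$(iii)$ For $\beta=\s_2\s_1$, we have $c_{k+1}\ne\lambda\,c_k\,\zeta$ for every $k\ge0$.
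\end{thrm2}

Point~$(iii)$ shows that Theorem~1 is special to three strands, and that some hypothesis is needed in~$(ii)$. We do not obtain an explicit threshold for~$k$ in Theorem~2, nor an efficient algorithm for~$\mu$ when $n\ge4$.

Here is an outline of the proofs. On three strands, a positive braid is coded by the sequence of exponents in its normal form, and the ordering becomes the ShortLex ordering of codes. Conjugacy is governed by the blowing up and blowing down of cyclic sequences, familiar from negative continued fractions and from plumbing calculus~\cite{Neumann}. We show that the least code in a conjugacy class is obtained from a reduced sequence by always blowing up at the same place. A full twist accounts for two such blow-ups.

For general~$n$, we trap $c_k$ between two braids whose alternating normal forms have a long common beginning. This forces $c_k$ to be divisible by~$\lambda^{k-K}$ for some constant~$K$. The quotients are positive braids and their cosets modulo~$B_{n-1}$ do not increase, so Laver's theorem makes these cosets eventually constant. Finally, subsurface projections show that a coset contains only finitely many conjugates of a filling braid.

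Section~\ref{S:Ordering} collects what we need about the braid ordering. Section~\ref{S:Three} gives the formula for~$\mu$ on three strands. Section~\ref{S:Cosets} proves the stabilization of cosets, and Section~\ref{S:Filling} the finiteness result for filling braids. Theorems~1 and~2 are deduced in Section~\ref{S:Main}.

\section{The braid ordering}
\label{S:Ordering}

In this section we fix $n\ge3$, and write $H$ for the subgroup~$B_{n-1}$ generated by $\s_1,\dots,\s_{n-2}$. The braid~$\zeta$ is central in~$H$. Conjugacy in~$B_n$ is denoted by~$\sim$.

\subsection{Basic properties}

The following results are due to Dehornoy and Laver; see also~\cite{DDRW}.

\begin{prop}\cite{Dehornoy:LD, Laver}
\label{P:Order}
$(i)$ The relation~$<$ is a left-invariant linear ordering of~$B_n$, and each subgroup~$B_m$ with $m\le n$ is convex.

$(ii)$ Every conjugate of a generator~$\s_i$ is larger than~$1$.

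$(iii)$ The restriction of~$<$ to~$B_n^+$ is a well-ordering.
\end{prop}

By~$(ii)$, every conjugate of a positive braid is at least~$1$. Equivalently,
\begin{equation}
\label{E:Subword}
s\inv x\le x\le s\,x\qquad\text{for all $s$ in~$B_n^+$ and $x$ in~$B_n$.}
\end{equation}

\begin{defi}
For $x,y$ in~$B_n$, we write $x\approx y$ for $xH=yH$. We write $x\lesssim y$ if $x<y$ or $x\approx y$ holds, and $x\ll y$ if $y\lesssim x$ fails.
\end{defi}

As $H$ is convex, its left cosets are intervals. So $\lesssim$ is a left-invariant total preordering whose equivalence classes are these cosets.

\subsection{Splittings}

Let $\Phi$ be the automorphism of~$B_n$ that sends $\s_i$ to~$\s_{n-i}$. By~\cite{Dehornoy:AF}, every $x$ in~$B_n^+$ can be written uniquely as $x=x^\circ x_1$, where $x_1$ lies in~$B_{n-1}^+$ and $x^\circ$ is a positive braid with no nontrivial right divisor in~$B_{n-1}^+$. Extracting maximal right divisors alternately in~$B_{n-1}^+$ and in~$\Phi(B_{n-1}^+)$, one obtains for $x\ne1$ a decomposition
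\[
x=x_p\cdots x_2\,x_1\qquad\text{with }x_p\ne1 .
\]
We call $x_p,\dots,x_1$ the \emph{factors} of~$x$, and $p$ its \emph{breadth}. The \emph{splitting} of~$x$ is the sequence $(\Phi^{p-1}(x_p),\dots,\Phi(x_2),x_1)$ of elements of~$B_{n-1}^+$. In the \emph{ShortLex} ordering of finite sequences, shorter sequences come first, and sequences of equal length are compared lexicographically from the left.

\begin{prop}\cite{Burckel}, \cite[Theorem~A]{Dehornoy:AF}
\label{P:ShortLex}
For nontrivial $x,y$ in~$B_n^+$, we have $x<y$ if and only if the splitting of~$x$ is ShortLex-smaller than that of~$y$, the entries being compared in~$B_{n-1}^+$.
\end{prop}

\begin{lemm}
\label{L:Tail}
For $x,y$ in~$B_n^+$, the relation $x\lesssim y$ implies $x^\circ\le y^\circ$.
\end{lemm}

\begin{proof}
We have $x^\circ\approx x$ and $y^\circ\approx y$, so $x\ll y$ implies $x^\circ<y^\circ$. If $x\approx y$ holds, we can write $xh=yh'$ with $h,h'$ in~$B_{n-1}^+$. The uniqueness recalled above then gives $x^\circ=(xh)^\circ=(yh')^\circ=y^\circ$.
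\end{proof}

\subsection{The twisting map}

For $x$ in~$B_n$, we put
\[
F(x)=\lambda\,x\,\zeta=\Delta_n^2\cdot\zeta\inv x\,\zeta .
\]

\begin{lemm}
\label{L:Twist}
The map~$F$ is an increasing bijection of~$B_n$, and $x\approx y$ is equivalent to $F(x)\approx F(y)$. For $\beta$ in~$B_n^+$, we have $\mu(\beta\Delta_n^2)\le F(\mu(\beta))$.
\end{lemm}

\begin{proof}
We have $F(x)\inv F(y)=\zeta\inv\,x\inv y\,\zeta$. This braid lies in~$H$ if and only if $x\inv y$ does, and in that case it is equal to~$x\inv y$. If $x\ll y$ holds, we have $F(x)\approx\lambda x\ll\lambda y\approx F(y)$. This proves the first assertion. The second one holds because $F(\mu(\beta))$ is positive and conjugate to~$\beta\Delta_n^2$.
\end{proof}

\section{Three strands}
\label{S:Three}

In this section we have $n=3$, and we write $\Delta$ for $\Delta_3=\s_1\s_2\s_1$.

\subsection{Codes}

For a sequence $e=(e_1,\dots,e_q)$ of integers, we put
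\[
W(e)=\Delta\inv\s_1^{e_1}\cdot\Delta\inv\s_1^{e_2}\cdots\Delta\inv\s_1^{e_q}.
\]
Conjugation by~$\Delta$ exchanges $\s_1$ and~$\s_2$. So, for even~$q$, we have
\begin{equation}
\label{E:Code}
\Delta^q\,W(e)=\s_2^{e_1}\s_1^{e_2}\cdots\s_2^{e_{q-1}}\s_1^{e_q}.
\end{equation}

The factors of a positive $3$-strand braid are powers of~$\s_1$ and of~$\s_2$ alternately, the last one being a possibly trivial power of~$\s_1$. We define the \emph{code} of such a braid to be the sequence of their exponents, read from left to right, with an initial~$0$ added when the breadth is odd. The code of~$1$ is~$(0,0)$. Thus a code is a sequence~$e$ in~$\NN^q$ with $q$ even and $q\ge2$, and the braid it codes is~\eqref{E:Code}.

By Proposition~\ref{P:ShortLex}, the ordering of~$B_3^+$ is the ShortLex ordering of codes. The explicit description of normal words on three strands (\cite{Burckel}, see also \cite[Section~1]{CDW}) shows that every sequence in~$\NN^2$ is a code, and that so is every sequence in~$\NN^q$, with $q$ even and $q\ge4$, that satisfies
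\begin{equation}
\label{E:Normal}
e_1\ge1,\qquad e_2,\dots,e_{q-2}\ge2,\qquad e_{q-1}\ge1 .
\end{equation}

\subsection{Reduced sequences}

Rotating a sequence~$e$, that is, permuting its entries cyclically, replaces $W(e)$ with a conjugate. We shall use three more moves.

\begin{lemm}
\label{L:Moves}
For all integers $a,b$, we have
\begin{align}
\label{E:Zero} W(a,0,b)&=\Delta^{-2}\,W(a+b),\\
\label{E:One} W(a,1,b)&=W(a-1,b-1),\\
\label{E:Short} W(1,b)&\sim W(b-2).
\end{align}
\end{lemm}

\begin{proof}
The first relation holds because $\Delta^2$ is central. For the second one, we have $\Delta\inv\s_1\Delta\inv=\Delta^{-2}\s_2$ and $\s_1^a\s_2\s_1^b=\s_1^{a-1}\Delta\,\s_1^{b-1}$. Finally, $W(1,b)$ is $\Delta^{-2}\s_2\s_1^b$, which is conjugate to $\Delta^{-2}\s_1\s_2\s_1^{b-1}=\Delta\inv\s_1^{b-2}$.
\end{proof}

\begin{defi}
A nonempty sequence of integers is \emph{reduced} if all its entries are at least~$2$, or if it is one of $(-1)$, $(0)$, $(1)$, or if it is $(0,j)$ or $(j,0)$ with $j\ge0$.
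\end{defi}

\begin{lemm}
\label{L:Reduction}
For each $e$ in~$\NN^q$ with $q\ge1$, there exist $t\ge0$ and a reduced sequence~$u$ of length~$r$ satisfying
\[
W(e)\sim\Delta^{-2t}\,W(u)\qquad\text{and}\qquad r\le q-2t .
\]
They can be chosen so that $r=q$ holds only for $u=e$, and so that $t\ge1$ holds whenever we have $q\ge3$ and $e$ has a zero entry.
\end{lemm}

\begin{proof}
If $e$ is reduced, we take $u=e$ and $t=0$. Otherwise, we have $q\ge2$, and some entry of~$e$ is $0$ or~$1$. For $q=2$, the sequence is $(1,b)$ with $b\ge1$, up to rotation, and \eqref{E:Short} gives a reduced sequence of length~$1$. Assume $q\ge3$. If $e$ has a zero entry, we rotate it to an inner position and apply~\eqref{E:Zero}. This lowers the length by~$2$ and produces one factor~$\Delta^{-2}$. If not, we rotate an entry~$1$ to an inner position and apply~\eqref{E:One}, which lowers the length by~$1$. In both cases the new entries are nonnegative, and we conclude by induction on~$q$.
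\end{proof}

The next lemma is the uniqueness part of Murasugi's classification~\cite{Murasugi}. We include the short proof.

\begin{lemm}
\label{L:Unique}
Assume that $u,u'$ are reduced, that $p,p'$ are even, and that $\Delta^pW(u)\sim\Delta^{p'}W(u')$ holds. Then $u'$ is a rotation of~$u$, and we have $p=p'$.
\end{lemm}

\begin{proof}
The group $B_3/\langle\Delta^2\rangle$ is the free product $\langle X,Y\mid X^2=Y^3=1\rangle$, where $X$ and~$Y$ are the images of $\Delta$ and~$\s_1\s_2$. The images of $\s_1$ and~$\s_2\inv$ are $Y\inv X$ and~$YX$. We have $\s_1W(a)\,\s_1\inv=\s_2\inv\s_1^{a-2}$. So, if all entries of $u=(u_1,\dots,u_r)$ are at least~$2$, the image of~$W(u)$ is conjugate to
\[
YX\,(Y\inv X)^{u_1-2}\cdots YX\,(Y\inv X)^{u_r-2}.
\]
The image of $W(0,j)$ is $(Y\inv X)^j$. Those of $W(-1)$, $W(0)$, $W(1)$ are conjugate to $Y$, $X$, $Y\inv$, respectively. All these words are cyclically reduced, so the conjugacy criterion for free products shows that $u'$ is a rotation of~$u$. Comparing exponent sums then gives $p=p'$.
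\end{proof}

Applying Lemma~\ref{L:Reduction} to the code of a positive braid and using Lemma~\ref{L:Unique}, we see that the following makes sense.

\begin{defi}
The \emph{type} of a braid~$\beta$ in~$B_3^+$ is the unique pair $(p,u)$ such that $p$ is even, $u$ is reduced and lexicographically least among its rotations, and $\beta\sim\Delta^pW(u)$ holds.
\end{defi}

If $u$ has length~$r$, Lemma~\ref{L:Reduction} gives $p\ge r$. As $p$ is even, we also have $p\ge2$.

\subsection{The least code}

We define the \emph{blow-up} of a sequence by
\[
U(f_1,\dots,f_q)=(1,\,f_1+1,\,f_2,\dots,f_{q-1},\,f_q+1)\quad\text{for $q\ge2$},
\]
and $U(f_1)=(1,f_1+2)$. By \eqref{E:One} and~\eqref{E:Short}, we have $W(U(f))\sim W(f)$. Clearly, $U$~preserves the lexicographic ordering of the sequences of a given length.

\begin{lemm}
\label{L:Least}
Let $u$ be a reduced sequence of length~$r$ that is least among its rotations. For $q\ge\max(r,2)$, the lexicographically least element of
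\[
S_q=\{e\in\NN^q\mid W(e)\sim W(u)\}
\]
is $U^{q-r}(u)$.
\end{lemm}

\begin{proof}
Let $e$ belong to~$S_q$. By Lemma~\ref{L:Unique}, applying Lemma~\ref{L:Reduction} to~$e$ yields $t=0$ and a rotation of~$u$. For $q=r$, it follows that $e$ is a rotation of~$u$, which settles that case. For $q>r$, it follows that $e$ has no zero entry. Indeed, a zero entry would give $t\ge1$ for $q\ge3$, and it would make $e$ a reduced sequence longer than~$u$ for $q=2$.

Assume $r=1$ and $q=2$. Then $U(u)$ lies in~$S_2$ and begins with~$1$. By \eqref{E:Short} and Lemma~\ref{L:Unique}, no other element of~$S_2$ begins with~$1$. So $U(u)$ is the least element.

Finally, assume $q>\max(r,2)$, and that the result holds for $q-1$. The map~$U$ sends $S_{q-1}$ into~$S_q$, so the least element of~$S_q$ begins with~$1$. Conversely, an element of~$S_q$ that begins with~$1$ has positive entries, so it is $U(f)$ for some~$f$ in~$\NN^{q-1}$, and $f$ lies in~$S_{q-1}$. As $U$ is increasing, we obtain $\min S_q=U(\min S_{q-1})$.
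\end{proof}

\begin{prop}
\label{P:Formula}
Assume that $\beta$ has type $(p,u)$, with $u=(u_1,\dots,u_r)$, and put $m=p-r$. Then the code of~$\mu(\beta)$ is $U^m(u)$. This sequence is $u$ for $m=0$, and otherwise it is
\begin{equation}
\label{E:Formula}
\begin{cases}
(1,\,2,\dots,2,\ u_1+m+1)&\text{for $r=1$},\\
(1,\,2,\dots,2,\ u_1+1,\,u_2,\dots,u_{r-1},\,u_r+m)&\text{for $r\ge2$},
\end{cases}
\end{equation}
where the displayed entry~$2$ is repeated $m-1$ times.
\end{prop}

\begin{proof}
Formula~\eqref{E:Formula} follows by induction on~$m$. The sequence $U^m(u)$ lies in~$\NN^p$. For $p\ge4$, it satisfies~\eqref{E:Normal}, since $r\ge3$ forces all entries of~$u$ to be at least~$2$. So it is a code. The braid it codes is $\Delta^pW(U^m(u))$, which is conjugate to~$\beta$.

Now let $e$ be the code of any positive conjugate of~$\beta$, and let $q$ be its length. We have $\Delta^qW(e)\sim\Delta^pW(u)$, so Lemmas~\ref{L:Reduction} and~\ref{L:Unique} give $q=p+2t$ for some $t\ge0$. For $q>p$, the sequence~$e$ is longer than~$U^m(u)$. For $q=p$, it lies in~$S_p$, so it is lexicographically at least~$U^m(u)$ by Lemma~\ref{L:Least}. Hence $U^m(u)$ is the ShortLex-least code in the conjugacy class.
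\end{proof}

\begin{exam}
Consider $\beta=\s_2^3\s_1\s_2^4\s_1^2\s_2^2\s_1^5=\Delta^6\,W(3,1,4,2,2,5)$. One application of~\eqref{E:One} gives the reduced sequence $(2,3,2,2,5)$, whose least rotation is $u=(2,2,5,2,3)$. So $\beta$ has type $(6,u)$, and we have $m=1$. We find $U(u)=(1,3,2,5,2,4)$, whence $\mu(\beta)=\s_2\s_1^3\s_2^2\s_1^5\s_2^2\s_1^4$.
\end{exam}

\section{Stabilization of cosets}
\label{S:Cosets}

We return to an arbitrary $n\ge3$, and abbreviate $\s_{n-1}$ to~$\s$.

\subsection{Two comparison lemmas}

The first lemma says that the negative powers of~$\zeta$ push every braid that lies below a full twist down to the level of~$\s$.

\begin{lemm}
\label{L:Contract}
If $x\ll\Delta_n^2$ holds, then $\zeta^{-j}x\lesssim\s$ holds for all large~$j$.
\end{lemm}

\begin{proof}
The braid $\Delta_n^{-2}x$ is smaller than~$1$ and does not lie in~$H$. So it has an expression that contains~$\s\inv$ and not~$\s$. Cutting after the first letter~$\s\inv$, we obtain $\Delta_n^{-2}x=h\,\s\inv x'$ with $h$ in~$H$ and $x'\lesssim1$. Hence we have
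\[
x\lesssim h\,\s\inv\Delta_n^2\approx h\,\s\inv\lambda=h'\s,
\]
where $h'=h\,\s_{n-2}\cdots\s_1\,\s_1\cdots\s_{n-2}$ lies in~$H$. For large~$j$, the braid $h'^{-1}\zeta^j$ is positive, and \eqref{E:Subword} gives $\zeta^{-j}h'\s\le\s$.
\end{proof}

The second lemma turns an inequality into a divisibility property.

\begin{lemm}
\label{L:Trap}
Assume $i,N\ge1$. Every positive braid~$c$ satisfying
\[
\lambda^{i+N}\lesssim c\lesssim\lambda^i\,\s\,\lambda^N
\]
is left-divisible by~$\lambda^{i-1}$ in~$B_n^+$.
\end{lemm}

\begin{proof}
Put $v=\lambda^{i+N}$ and $w=\lambda^i\s\lambda^N$. No braid relation applies to the positive words that define $v$ and~$w$. So the right divisors of these braids are given by the suffixes of these words, and their factors can be read directly. Put
\[
\theta=\s_{n-2}\cdots\s_1\,\s_1\qquad\text{and}\qquad\theta'=\s_2\cdots\s_{n-1}\,\s_{n-1}.
\]
The factors of~$v$, from left to right, are
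\[
\s,\ \theta,\ \theta',\ \theta,\ \dots,\ \theta',\ \theta,\ \s_2\cdots\s_{n-1},\ 1,
\]
with $i+N$ occurrences of~$\theta$. Those of~$w$ are the same, except that the $i$th occurrence of~$\theta'$ is replaced with~$\theta'\s$. Thus $v$ and~$w$ have the same breadth and the same $2i$ leftmost factors, whose product is $\lambda^{i-1}\s\theta$.

As we have $v^\circ=v$ and $w^\circ=w$, Lemma~\ref{L:Tail} gives $v\le c^\circ\le w$. By Proposition~\ref{P:ShortLex}, the braid~$c^\circ$ has the same breadth and the same $2i$ leftmost factors as $v$ and~$w$. So $\lambda^{i-1}$ left-divides~$c^\circ$, hence~$c$.
\end{proof}

\subsection{The cosets of the least conjugates}

\begin{prop}
\label{P:Cosets}
For $\beta$ in~$B_n^+$, put $c_k=\mu(\beta\Delta_n^{2k})$. Then $c_{k+1}\approx\lambda\,c_k$ holds for all large~$k$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:Twist} and~\eqref{E:Subword}, we have
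\begin{equation}
\label{E:Step}
c_{k+1}\lesssim\lambda\,c_k=\Delta_n^2\,\zeta\inv c_k\le\Delta_n^2\,c_k .
\end{equation}
Let $f_k$ be the largest integer~$f$ satisfying $\Delta_n^{2(k+f)}\lesssim c_k$. It exists because $c_k$ divides some power of~$\Delta_n^2$. It is nonnegative because $\Delta_n^{-2k}c_k$, being a conjugate of~$\beta$, is at least~$1$. By~\eqref{E:Step}, we have $f_{k+1}\le f_k$. So there exist $k_1$ and~$f$ such that $f_k=f$ holds for all $k\ge k_1$.

Put $M=k_1+f$. By the maximality of~$f_{k_1}$, we have $\Delta_n^{-2M}c_{k_1}\ll\Delta_n^2$. Lemma~\ref{L:Contract} then provides $j\ge1$ satisfying $\zeta^{-j}\Delta_n^{-2M}c_{k_1}\lesssim\s$. Putting $N=M+j$, we obtain
\[
\lambda^j\,c_{k_1}=\Delta_n^{2N}\,\zeta^{-j}\Delta_n^{-2M}c_{k_1}\lesssim\Delta_n^{2N}\s=\s\,\lambda^N\zeta^N\approx\s\,\lambda^N .
\]
Now let $k=k_1+j+i$ with $i\ge1$, so that we have $k+f=i+N$. Using the definition of~$f_k$ on the left, and iterating~\eqref{E:Step} on the right, we find
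\[
\lambda^{i+N}\approx\Delta_n^{2(k+f)}\lesssim c_k\lesssim\lambda^{i+j}c_{k_1}\lesssim\lambda^i\,\s\,\lambda^N .
\]
By Lemma~\ref{L:Trap}, the braid~$c_k$ is left-divisible by~$\lambda^{i-1}$.

In other words, with $K=k_1+j+1$, the braid $d_k=\lambda^{K-k}c_k$ is positive for every $k>K$. By~\eqref{E:Step}, we have $d_{k+1}\lesssim d_k$. If $d_{k+1}\ll d_k$ held for infinitely many~$k$, some subsequence of $(d_k)$ would be strictly decreasing, contradicting Proposition~\ref{P:Order}$(iii)$. So $d_{k+1}\approx d_k$ holds for all large~$k$, which is the expected relation.
\end{proof}

\section{Filling braids}
\label{S:Filling}

Here we assume $n\ge4$, and we show that a coset of~$H$ contains only finitely many conjugates of a given filling braid.

\subsection{Subsurface projections}

Let $\Sigma$ be the $n$-punctured disk, its boundary being treated as one more puncture. A \emph{curve} is an isotopy class of essential simple closed curves in~$\Sigma$. A \emph{domain} is a connected essential subsurface other than a pair of pants; annuli and $\Sigma$ itself are allowed. A curve \emph{cuts} a domain if it cannot be isotoped off it. In particular, a curve that crosses a boundary curve of~$Z$ cuts~$Z$. If $\omega,\omega'$ are markings, or curves that cut~$Z$, then $d_Z(\omega,\omega')$ denotes the diameter of the union of their projections to the curve graph of~$Z$. This quantity satisfies the triangle inequality and is equivariant under~$B_n$.

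The group $B_n/\langle\Delta_n^2\rangle$ acts with finite stabilizers on the marking graph of~$\Sigma$. This graph is connected and locally finite, and we denote its metric by~$d$. We use the following results of Masur--Minsky and Behrstock.

\begin{prop}\cite{MM2, Behrstock}
\label{P:MM}
There exist constants $B$ and~$L_0$, depending on~$n$ only, with the following properties.

$(i)$ If $\omega,\omega'$ are disjoint or equal curves that cut~$Z$, we have $d_Z(\omega,\omega')\le B$. If $\omega$ cuts~$Z$ and is a base curve of the marking~$\nu$, we have $d_Z(\omega,\nu)\le B$. For a fixed curve~$\omega$ and a fixed marking~$\nu$, the numbers $d_Z(\omega,\nu)$ are bounded independently of~$Z$.

$(ii)$ Let $\omega,\omega'$ be boundary curves of domains $Z,Z'$, and assume that they cross. If a curve~$\eta$ cuts both domains, we have $d_Z(\eta,\omega')\le B$ or $d_{Z'}(\eta,\omega)\le B$.

$(iii)$ For each $L\ge L_0$, there exists~$A_L$ such that all markings $\nu,\nu'$ satisfy
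\[
A_L\inv\,S-A_L\le d(\nu,\nu')\le A_L\,S+A_L,
\]
where $S$ is the sum of those numbers $d_Z(\nu,\nu')$ that are at least~$L$.
\end{prop}

For a braid~$\psi$, the limit $\tau(\psi)=\lim_{N\to\infty}d(\nu,\psi^N\nu)/N$ does not depend on the marking~$\nu$, so it is a conjugacy invariant. The next lemma rests on the usual local-to-global argument for subsurface projections, as used for instance in~\cite{CLM}.

\begin{lemm}
\label{L:Angle}
Let $\psi$ be a filling braid, and let $\omega$ be a boundary curve of a domain~$Z$. Then we have
\[
d_Z(\psi\inv\omega,\psi\omega)\le4B+L_0+A_{L_0}\,\tau(\psi).
\]
\end{lemm}

\begin{proof}
Put $\omega_j=\psi^j\omega$ and $Z_j=\psi^jZ$. As $\psi$ is filling, $\omega_j$ crosses~$\omega_{j\pm1}$, so these two curves cut~$Z_j$. The number $D=d_{Z_j}(\omega_{j-1},\omega_{j+1})$ does not depend on~$j$, and we may assume $D>4B+L_0$.

We claim that, for all~$j$ and all $t\ge1$, the curve $\omega_{j-t}$ cuts~$Z_j$ and satisfies $d_{Z_j}(\omega_{j-t},\omega_{j-1})\le B$. This is clear for $t=1$. Assume it for~$t$, and put $\eta=\omega_{j-1-t}$. Then $\eta$ cuts~$Z_{j-1}$, and we have $d_{Z_{j-1}}(\eta,\omega_{j-2})\le B$, whence $d_{Z_{j-1}}(\eta,\omega_j)\ge D-B>B$. By Proposition~\ref{P:MM}$(i)$, the curve~$\eta$ crosses~$\omega_j$, so it cuts~$Z_j$. Proposition~\ref{P:MM}$(ii)$ now gives $d_{Z_j}(\eta,\omega_{j-1})\le B$, which proves the claim. Symmetrically, $\omega_{j+t}$ cuts~$Z_j$ and satisfies $d_{Z_j}(\omega_{j+t},\omega_{j+1})\le B$.

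As $\omega_j$ does not cut~$Z_j$, the domains~$Z_j$ are pairwise distinct. Let $\nu$ be a marking that has~$\omega$ as a base curve. For $0<j<N$, we obtain $d_{Z_j}(\omega_0,\omega_N)\ge D-2B$, whence $d_{Z_j}(\nu,\psi^N\nu)\ge D-4B>L_0$. By Proposition~\ref{P:MM}$(iii)$, we have
\[
d(\nu,\psi^N\nu)\ge A_{L_0}\inv\,(N-1)(D-4B)-A_{L_0}.
\]
Dividing by~$N$ and taking the limit gives the result.
\end{proof}

\subsection{Conjugates in a coset}

\begin{prop}
\label{P:Finite}
If $x$ is a filling braid, there are only finitely many~$h$ in~$H$ such that $xh$ is conjugate to~$x$.
\end{prop}

\begin{proof}
Let $C$ be the round curve surrounding the first $n-1$ punctures, which is fixed by~$H$. Choose a marking~$\nu$ that has~$C$ as a base curve. Let $E$ be an upper bound for the numbers $d_Z(xC,\nu)$ and $d_Z(x\inv C,\nu)$, over all domains~$Z$ for which they are defined.

Assume $xh\sim x$ with $h$ in~$H$, and put $\psi=hx$. Then $\psi$ is conjugate to~$x$, so it is filling and satisfies $\tau(\psi)=\tau(x)$. Moreover, we have $\psi C=hxC$ and $\psi\inv C=x\inv C$. We shall bound $d_Z(\nu,h\nu)$ independently of $Z$ and~$h$.

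If $C$ cuts~$Z$, we have $d_Z(\nu,h\nu)\le2B$, because $C$ is a base curve of both markings. Otherwise, $Z$ has a boundary curve~$\omega$ that is disjoint from~$C$ or equal to it. The curves $\psi^{\pm1}C$ are at distance at least~$3$ from~$C$ in the curve graph, so they cross~$\omega$ and cut~$Z$. We have
\[
d_Z(\nu,\psi\inv C)\le E\qquad\text{and}\qquad d_Z(\psi C,h\nu)=d_{h\inv Z}(xC,\nu)\le E .
\]
The curves $\psi^{\pm1}\omega$ also cut~$Z$, and each one is disjoint from the corresponding curve~$\psi^{\pm1}C$ or equal to it. Using Lemma~\ref{L:Angle}, we deduce
\[
d_Z(\nu,h\nu)\le2E+2B+d_Z(\psi\inv\omega,\psi\omega)\le2E+6B+L_0+A_{L_0}\,\tau(x).
\]

Choose $L$ larger than this bound. Proposition~\ref{P:MM}$(iii)$ gives $d(\nu,h\nu)\le A_L$, which leaves finitely many possibilities for the image of~$h$ in $B_n/\langle\Delta_n^2\rangle$. As $H$ embeds in this quotient, the result follows.
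\end{proof}

\section{The main results}
\label{S:Main}

\begin{proof}[Proof of Theorem~$1$]
Let $(p,u)$ be the type of~$\beta$. Then $\beta\Delta_3^2$ has type $(p+2,u)$. Let $e=(e_1,\dots,e_p)$ be the code of~$\mu(\beta)$. By Proposition~\ref{P:Formula}, the code of $\mu(\beta\Delta_3^2)$ is~$U^2(e)$. As we have $p\ge2$, this sequence is
\[
(1,\,2,\,e_1+1,\,e_2,\dots,e_{p-1},\,e_p+2).
\]
By~\eqref{E:Code}, we obtain
\[
\mu(\beta\Delta_3^2)=\s_2\s_1^2\cdot\s_2^{e_1+1}\s_1^{e_2}\cdots\s_2^{e_{p-1}}\s_1^{e_p+2}=\s_2\s_1^2\s_2\cdot\mu(\beta)\cdot\s_1^2 .
\]

We turn to the algorithm, counting an operation on integers of size $O(\ell)$ as one step. A positive word of length~$\ell$ has the form~\eqref{E:Code} for some sequence in~$\NN^q$ with $q$ even and $q\le\ell+2$. The reduction of Lemma~\ref{L:Reduction} uses at most $q$ moves. Each move takes constant time if we keep the sequence as a circular doubly linked list, together with the lists of the positions of its entries $0$ and~$1$. The least rotation of the resulting sequence is found in linear time by Booth's algorithm~\cite{Booth}. This gives the type of~$\beta$, and Proposition~\ref{P:Formula} then gives~$\mu(\beta)$.
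\end{proof}

\begin{proof}[Proof of Theorem~$2$]
Point~$(i)$ is Proposition~\ref{P:Cosets}.

For~$(ii)$, put $x_k=F^{-k}(c_k)$. This braid is conjugate to~$\beta$, so it is filling. By Lemma~\ref{L:Twist}, we have $x_{k+1}\le x_k$ for every~$k$. By~$(i)$, we have $c_{k+1}\approx F(c_k)$ for large~$k$, whence $x_{k+1}\approx x_k$. So the braids~$x_k$ eventually lie in a single coset of~$H$, and Proposition~\ref{P:Finite} shows that they take finitely many values. Being non-increasing, the sequence $(x_k)$ is eventually constant. This means that $c_{k+1}=F(c_k)=\lambda\,c_k\,\zeta$ holds for all large~$k$.

For~$(iii)$, fix $k\ge0$ and write $c_k=\Delta_n^{2k}x$, so that $x$ is conjugate to~$\s_2\s_1$. We have $1\le x$ by Proposition~\ref{P:Order}$(ii)$, and $x\le\s_2\s_1$ by the minimality of~$c_k$. As $B_3$ is convex, it contains~$x$. Since we have $n\ge4$, the braid~$x$ commutes with~$\zeta$, and we obtain $\lambda\,c_k\,\zeta=\Delta_n^{2k+2}x$.

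The permutation of~$x$ is a $3$-cycle on $\{1,2,3\}$, so $x\inv\s_1x$ is not a power of~$\s_1$. Hence $\s_1\inv x$ and~$x$ lie in distinct left cosets of the convex subgroup~$B_2$. By~\eqref{E:Subword}, the coset of~$\s_1\inv x$ is the smaller one, which gives $\s_1\inv x\,\s_1<x$. Finally, the braid
\[
\Delta_n^{2k+2}\,\s_1\inv x\,\s_1=(\Delta_n^2\s_1\inv)\,c_k\,\s_1
\]
is positive and conjugate to~$\beta\Delta_n^{2k+2}$. We conclude that
\[
c_{k+1}\le\Delta_n^{2k+2}\,\s_1\inv x\,\s_1<\Delta_n^{2k+2}x=\lambda\,c_k\,\zeta. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Behrstock}
J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{Booth}
K.\,S.~Booth, \emph{Lexicographically least circular substrings}, Inform. Process. Lett. \textbf{10} (1980), 240--242.

\bibitem{Burckel}
S.~Burckel, \emph{The wellordering on positive braids}, J. Pure Appl. Algebra \textbf{120} (1997), 1--17.

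\bibitem{CDW}
L.~Carlucci, P.~Dehornoy, and A.~Weiermann, \emph{Unprovability results involving braids}, Proc. London Math. Soc. \textbf{102} (2011), 159--192.

\bibitem{ChenSuen}
K.-Y.~Chen and Y.-H.~Suen, \emph{Conjugacy classes of positive $3$-braids}, arXiv:2604.16876.

\bibitem{CLM}
M.~Clay, C.~Leininger, and J.~Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. \textbf{6} (2012), 249--278.

\bibitem{Dehornoy:LD}
P.~Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. \textbf{345} (1994), 115--150.

\bibitem{Dehornoy:AF}
P.~Dehornoy, \emph{Alternating normal forms for braids and locally Garside monoids}, J. Pure Appl. Algebra \textbf{212} (2008), 2413--2439.

\bibitem{Dehornoy:Laver}
P.~Dehornoy, \emph{Laver's results and low-dimensional topology}, Arch. Math. Logic \textbf{55} (2016), 49--83.

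\bibitem{DDRW}
P.~Dehornoy, with I.~Dynnikov, D.~Rolfsen, and B.~Wiest, \emph{Ordering Braids}, Math. Surveys Monogr., vol.~148, Amer. Math. Soc., 2008.

\bibitem{FrancoGM}
N.~Franco and J.~Gonz\'alez-Meneses, \emph{Conjugacy problem for braid groups and Garside groups}, J. Algebra \textbf{266} (2003), 112--132.

\bibitem{Laver}
R.~Laver, \emph{Braid group actions on left distributive structures, and well orderings in the braid groups}, J. Pure Appl. Algebra \textbf{108} (1996), 81--98.

\bibitem{MM1}
H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{MM2}
H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{Murasugi}
K.~Murasugi, \emph{On closed $3$-braids}, Mem. Amer. Math. Soc., no.~151, 1974.

\bibitem{Neumann}
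W.\,D.~Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\end{thebibliography}

\end{document}
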